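\documentclass[a4paper,12pt,centertags]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[a4paper,centering]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Leb}{Leb}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\cov}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
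\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}
\title[Densities for 3D Navier--Stokes with degenerate noise]
  {Densities for the 3D Navier--Stokes equations driven by highly degenerate Gaussian noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60H15; Secondary 60H07, 60G30, 35Q30}
\keywords{Density of laws, Navier--Stokes equations, hypoellipticity, Besov spaces, strong Feller property.}

\begin{abstract}
We study limits of Galerkin approximations of the stochastic Navier--Stokes equations on the three-dimensional torus. The noise is analytic in space and may act on finitely many Fourier modes only. If the forced modes generate $\Z^3$, then at every positive time every finite dimensional projection of the solution has a density in a Besov space of positive order. For directly forced modes the order can be any number below $13/5$. The proof rests on a lower bound for the Malliavin matrix that is explicit in the frequency, from which we deduce that the law of the solution is a smooth function of time in total variation.
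\end{abstract}
\maketitle

\section{Introduction}

This article concerns the law of weak solutions of the randomly forced Navier--Stokes equations
\begin{equation}\label{e:nse}
  \dot u-\nu\Delta u+(u\cdot\nabla)u+\nabla p=\dot\eta,
  \qquad \Div u=0,
\end{equation}
on the three-dimensional torus, where $\dot\eta$ is Gaussian and white in time. Weak solutions exist globally, but are not known to be unique or smooth (see \cite{Fla08}). We ask whether the projection $\pi_Fu(t)$ onto a finite dimensional space $F$ has a density, and how regular this density is.

Debussche and Romito \cite{DebRom14}, developing an idea of \cite{FouPri10}, treated the case where the noise acts directly on every direction of $F$. For limits of Galerkin approximations they obtained a density in $B^s_{1,\infty}$ for all $s<1$, and for all $s<2$ if the solution is stationary. Romito \cite{Rom16a} reached $B^1_{1,\infty}$ and, when the forced modes also generate $\Z^3$, H\"older continuity of every order below one. He also proved that the density is almost $\frac12$-H\"older in time with values in $L^1$ \cite{Rom16b}, and extended the existence of densities to other weak solutions \cite{Rom14}.

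Less is known about modes that are not forced. In dimension two a few forced modes produce densities for all projections \cite{MatPar06,AKSS07}. In dimension three this is known for Markov solutions when the noise acts on all but finitely many modes (see \cite[Section 3]{DebRom14} and \cite{RomXu11}). With finitely many forced modes, each Galerkin approximation is hypoelliptic \cite{Rom04}, and Shirikyan \cite{Shi07} bounded the laws of projections from below by absolutely continuous measures. Neither result excludes a singular part, and to our knowledge the existence of densities has remained open in this case.

Our main result, Theorem~\ref{t:main}, settles this question. Let the noise be analytic in space, for instance of finite rank, and let the forced modes generate $\Z^3$. Then for every initial condition of finite energy, every Galerkin limit, \emph{every} $t>0$ and \emph{every} finite dimensional $F$, the projection $\pi_Fu(t)$ has a density in $B^s_{1,\infty}$ for some $s>0$. The density is $C^\infty$ in time with values in $L^1$. If $F$ is forced directly, any $s<13/5$ is allowed. The condition on the forced modes cannot be dropped (Remark~\ref{r:necessary}). For stationary solutions, and any noise admitted in \cite{DebRom14}, Theorem~\ref{t:stationary} raises the exponent from $s<2$ to $s=13/5$.

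Malliavin calculus applies only while the solution is smooth. The energy inequality makes this likely at most times, but says nothing about a prescribed time. We therefore show that no time is special. In Section~\ref{s:malliavin} we prove that, over a short time $\tau$, the Malliavin matrix is at least $\tau^{Cn}$ on the frequencies up to $n$. Viscosity damps the higher frequencies by $\e^{-\nu n^2\tau}$, and in Section~\ref{s:tv} we exploit the gap between $n$ and $n^2$. This gives a strong Feller estimate with finitely many forced modes, and smoothness in time of the whole law (Theorem~\ref{t:tv}). Earlier strong Feller results for \eqref{e:nse} need infinitely many forced modes \cite{DapDeb03,FlaRom08,RomXu11}. In Section~\ref{s:besov} we prove Besov bounds on average in time and transfer them to each fixed time.

Several ideas are borrowed. Lower bounds for the Malliavin matrix on cones, and the regularised control that uses them, are due to Hairer and Mattingly \cite{HaiMat06,HaiMat11}; what is new here is the dependence on $n$. The iteration over shrinking intervals follows Lebeau and Robbiano \cite{LebRob95}. Analytic dependence on the noise was used in \cite{AKSS07}, the rescaling towards the Euler equations is familiar from control theory (see \cite{GHM18}), and the Fokker--Planck equation for a projection appears in \cite{Rom16a}.

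We do not prove that the densities are $C^\infty$ on $F$, nor that our exponents are optimal. Boundaries are not treated, and non-analytic noise is covered only by Theorem~\ref{t:stationary}.

\section{Preliminaries}

Let $H$ be the space of square integrable, divergence free vector fields with zero mean on $(\R/2\pi\Z)^3$, with norm $|\cdot|$ and inner product $\scal{\cdot,\cdot}$. Let $\Pi$ be the Leray projector, $A=-\Delta$, $B(u,v)=\Pi(u\cdot\nabla v)$ and $B(u)=B(u,u)$. Put $\|u\|_r=|A^{r/2}u|$. We mostly work in $X=D(A^{5/8})$, whose norm $\|\cdot\|_{5/4}$ and inner product are written $\|\cdot\|$ and $(\cdot,\cdot)$. The embeddings $H^{5/4}\subset L^{12}$ and $H^{1/4}\subset L^{12/5}$ give
\begin{equation}\label{e:B}
  |B(u,v)|\le C\|u\|\,\|v\|.
\end{equation}
For $k\in\Z^3\setminus\{0\}$ let $E_k=E_{-k}$ be the span of the \emph{modes} $b\cos(k\cdot\bx)$ and $b\sin(k\cdot\bx)$, $b\perp k$. Every mode $a$ satisfies $B(a)=0$. We denote by $\pi_F$ the orthogonal projection of $H$ onto $F$, and by $\pi_n$ the one onto $\sum_{|k|\le n}E_k$.

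Let $W$ be a Wiener process in $H$ with trace class covariance $\cov$, so that $\dot\eta=\dot W$. We label Galerkin spaces by frequency: $H_N$ is any space spanned by eigenvectors of $A$ with $\pi_NH\subset H_N\subset\pi_{N+1}H$, and $P_N=\pi_{H_N}$. The equation
\begin{equation}\label{e:galerkin}
  du^N+\bigl(\nu Au^N+P_NB(u^N)\bigr)\,dt=P_N\,dW
\end{equation}
defines a Markov semigroup $\cP_t$ on $H_N$. A \emph{Galerkin limit} from $x\in H$ is a limit in law, in $C([0,\infty);D(A)')$, of a sequence of solutions with $u^N(0)=P_Nx$ and $N\to\infty$. A \emph{stationary Galerkin limit} is a limit of stationary solutions of \eqref{e:galerkin}. Both exist and solve \eqref{e:nse} weakly \cite{Fla08}. In both cases It\^o's formula gives, for all $p\ge0$ and $t_1>0$,
\begin{equation}\label{e:energy}
  \sup_{t\le t_1}\E\bigl[(1+|u^N(t)|)^p\bigr]
  +\E\int_0^{t_1}(1+|u^N|)^p\|u^N\|_1^2\,dt\le C,
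\end{equation}
uniformly in $N$ and for $x$ in bounded subsets of $H$. Hence $\pi_Fu^N(t)\to\pi_Fu(t)$ in law for every finite dimensional $F\subset H$. The law of $u(t)$ is denoted by $\mu_t$.

For a signed measure $m$ put $\|m\|_\TV=\sup_{|\varphi|\le1}|\int\varphi\,dm|$. Let $\omega_\lambda$, $\lambda=1,2,4,\dots$, be Littlewood--Paley kernels on $F$, localised at frequency $\lambda$. A finite measure $m$ on $F$ has a density in $B^s_{1,\infty}(F)$, $s>0$, if and only if $\sup_\lambda\lambda^s\|\omega_\lambda*m\|_{L^1}<\infty$. For $s<1$ this is equivalent to $\|m(\cdot+h)-m\|_\TV\le C|h|^s$ (see \cite{Tri83}).

Constants $c,C$ may change from line to line. They may depend on $\nu$ and $\cov$, and never depend on $N$.

\section{The Malliavin matrix with degenerate noise}\label{s:malliavin}

The following assumption is in force in this section and the next.

\begin{assumption}\label{a:noise}
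\leavevmode
\begin{itemize}
  \item $\Tr(\e^{2\alpha\sqrt A}\cov)<\infty$ for some $\alpha>0$.
  \item There is a finite set $\cK=-\cK\subset\Z^3\setminus\{0\}$ that generates the group $\Z^3$, such that $E_k\subset\cov^{1/2}H$ for all $k\in\cK$.
\end{itemize}
For example, $\cov$ may be the projection onto $E_{(1,0,0)}+E_{(0,1,0)}+E_{(0,0,1)}$.
\end{assumption}

Fix a basis $\cE$ of $\sum_{k\in\cK}E_k$ made of modes with $\|e\|=1$. Let $Y=D(\e^{\alpha\sqrt A})$ and $[w]_t=\sup_{s\le t}\|w(s)\|_Y$. Since $W$ is a Wiener process in $Y$, scaling and Fernique's theorem give
\begin{equation}\label{e:tail}
  \Prob\bigl[[W]_t>r\bigr]\le C\e^{-cr^2/t}.
\end{equation}

\subsection{Local smooth solutions}

For a c\`adl\`ag path $w$ in $Y$ and $x\in H_N$, both possibly complex, consider
\begin{equation}\label{e:path}
  u(t)=x-\int_0^t\bigl(\nu Au+P_NB(u)\bigr)\,ds+P_Nw(t).
\end{equation}
The first lemma is a version of the analyticity estimate of \cite{FoiTem89}.

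\begin{lemma}\label{l:local}
There are $c_0\in(0,1)$ and $C_0\ge2$ with the following property. If $R\ge1$ and $\tau\le c_0R^{-8/3}$, then on the complex domain $\{\|x\|,[w]_\tau<5R\}$ the solution of \eqref{e:path} exists, is holomorphic in $(x,w)$, and satisfies
\[
  \|\e^{\sqrt{tA}}u(t)\|\le C_0\max(\|x\|,[w]_\tau),\qquad t\le\tau.
\]
On $\{\|x\|,[w]_\tau\le4R\}$ the first two derivatives of $(x,w)\mapsto\e^{\sqrt{\tau A}}u(\tau)\in X$ are bounded by $C$.
\end{lemma}
\begin{proof}
Use the mild formulation and the norm $\sup_{t\le\tau}\|\e^{\sqrt{tA}}u(t)\|$. If $c_0\le\alpha^2/4$, the linear part is at most $C\max(\|x\|,[w]_\tau)$. Applying the proof of \eqref{e:B} to the moduli of the Fourier coefficients gives $|\e^{\sqrt{sA}}B(u,v)|\le C\|\e^{\sqrt{sA}}u\|\,\|\e^{\sqrt{sA}}v\|$. Also $\sqrt t\le\sqrt s+\sqrt{t-s}$, and $\e^{\sqrt{rA}-\nu rA}$ maps $H$ to $X$ with norm at most $Cr^{-5/8}$. So the bilinear part has norm at most $C\tau^{3/8}$, and Picard's iteration converges uniformly if $c_0$ is small. The last assertion follows from Cauchy's estimates.
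\end{proof}

Let $J_{r,t}$ be the derivative of the flow of \eqref{e:galerkin} from time $r$ to time $t$, and let $\cH=L^2(0,\tau;H)$. The derivative of $u(\tau)$ with respect to $w$ in the direction $\int_0^\cdot\cov^{1/2}g$, $g\in\cH$, is
\[
  \cA g=\int_0^\tau J_{r,\tau}P_N\cov^{1/2}g(r)\,dr .
\]
Adjoints on $H_N$ refer to $(\cdot,\cdot)$, and $\cA\cA^*$ is the Malliavin matrix.

\begin{theorem}\label{t:cone}
There are $C_1\ge1$ and $\tau_0>0$ such that the following holds. Let $R\ge1$, $\tau\le\min(\tau_0,c_0R^{-8/3})$, $1\le n\le1/\tau$, $N\ge C_1n$, and $x\in H_N$ with $\|x\|\le2R$. On $\{[W]_\tau\le2R\}$, outside an event of probability at most $\tau$,
\[
  \|\cA^*\phi\|_\cH\ge\tau^{C_1n}
  \quad\text{for all $\phi\in H_N$ with $\|\phi\|\le1$ and $\|\pi_n\phi\|\ge\tau$.}
\]
\end{theorem}

The proof occupies the rest of the section.

\subsection{Brackets}

Put $B_av=B(a,v)+B(v,a)$. A \emph{word} of length $m\ge1$ is a field $B_{a_1}\cdots B_{a_m}e$ with $a_1,\dots,a_m,e\in\cE$. The next lemma is a quantitative form of the computations of \cite{Rom04}.

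\begin{lemma}\label{l:words}
For every $n\ge1$ and $\psi\in X$ there is a word $v$ of length at most $Cn$ such that $|(\psi,v)|\ge(2n)^{-Cn}\|\pi_n\psi\|$.
\end{lemma}
\begin{proof}
We complexify and set $Z_k=\{b\,\e^{\im k\cdot\bx}:b\in\mathbf{C}^3,\ b\cdot k=0\}$. Let $\varkappa=\max_{l\in\cK}|l|$.

\emph{Step 1: one interaction.} Let $k,l$ be non-parallel, $\bn=k\times l/|k\times l|$, and $q^\perp=\bn\times q$. Let $v=(b_1\bn+b_2k^\perp)\e^{\im k\cdot\bx}$. Since $k^\perp\cdot l=-l^\perp\cdot k=|k\times l|$, up to the common factor $\im|k\times l|\e^{\im(k+l)\cdot\bx}$ we have
\begin{equation}\label{e:interaction}
  B_av=
  \begin{cases}
    b_2\bn, & a=\bn\,\e^{\im l\cdot\bx},\\[2pt]
    -b_1\bn+b_2\dfrac{|l|^2-|k|^2}{|k+l|^2}(k+l)^\perp, & a=l^\perp\e^{\im l\cdot\bx}.
  \end{cases}
\end{equation}
Write $k\to k+l$ if $l\in\cK$, $k$ is not parallel to $l$, and $|k|\ne|l|$. In that case, if $b_2\ne0$, the map $a\mapsto B_av$ sends $Z_l$ onto $Z_{k+l}$. For $(b_1,b_2)=(0,1)$ its inverse has norm at most $C|k|^C$, because $|k\times l|$ and $||l|^2-|k|^2|$ are at least $1$.

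\emph{Step 2: a starting point.} Take $l\in\cK$ with $|l|=\varkappa$, and $k\in\cK$ not parallel to $l$ with $k\cdot l\ge0$. By \eqref{e:interaction}, $\bn\,\e^{\im(k+l)\cdot\bx}$ is a combination of words, and $|k+l|>\varkappa$. Take $l'\in\cK$ with $\bn\cdot l'\ne0$ and $(k+l)\cdot l'\ge0$. Step~1 applies to the pair $(k+l,l')$, with $b_2\neq0$ because $\bn\cdot l'\ne0$. So words of length two span a space containing $Z_{k_0}$, where $k_0=k+l+l'$ and $|k_0|>\varkappa$.

\emph{Step 3: every $q\ne0$ is reached from $k_0$ by at most $C|q|$ arrows.} Let $|k|>3\varkappa$ and $l\in\cK$. Either $k\to k+l$, or $k$ is parallel to $l$ and $k\to k+l'\to k+l'+l\to k+l$ for any $l'\in\cK$ not parallel to $l$. Since $\cK$ generates $\Z^3$, nearest neighbours outside a fixed large cube are thus joined by boundedly many arrows. The complement of the cube is connected by nearest neighbour paths of linear length, so it remains to leave and enter the cube.

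If $|k|>\varkappa$, choose $l\in\cK$ not parallel to $k$ with $k\cdot l\ge0$. Then $k\to k+l$ and $|k+l|^2\ge|k|^2+1$. If $q\ne0$, choose $l\in\cK$ not parallel to $q$ with $q\cdot l\le0$. Then $|q-l|^2\ge|q|^2+|l|^2$, and so $q-l\to q$. Iterating the first move leads from $k_0$ out of the cube. Iterating the second leads backwards from $q$ out of the cube.

Consequently, for $|q|\le n$, each unit vector of $Z_q$ is a combination of words of length at most $Cn$, with coefficients whose moduli sum to at most $(2n)^{Cn}$. One such vector $v$ has $|(\psi,v)|\ge cn^{-3/2}\|\pi_n\psi\|$, and the lemma follows.
\end{proof}

\subsection{Observation over a short interval}

We need an estimate on the small values of analytic functions.

\begin{lemma}\label{l:remez}
Let $\tau\le1/10$ and let $M\ge1$ be an integer. Let $f$ be holomorphic and bounded by $1$ on $\{|\zeta|,|\xi|<1/\tau\}\subset\mathbf{C}^2$, with a Taylor coefficient at $0$ of modulus at least $\tau^M$. Then $E=\{(\zeta,\xi)\in[0,1]^2:|f|\le\tau^{2M}\}$ has measure at most $C\tau^{1/3}$.
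\end{lemma}
\begin{proof}
The coefficients of degree $j$ are at most $\tau^j$. So the Taylor polynomial $P$ of degree $3M$ contains the large coefficient, and $|f-P|\le\tau^{2M}$ on $[0,1]^2$. The Remez inequality of \cite{BruGan73} states that $\sup_{[0,1]^2}|P|\le(8/\Leb E)^{\deg P}\sup_E|P|$. The coefficients of $P$ are at most $C^{\deg P}\sup_{[0,1]^2}|P|$. Hence $\tau^M\le2(C/\Leb E)^{3M}\tau^{2M}$.
\end{proof}

Let $n,N,\tau$ be as in Theorem~\ref{t:cone}; we take $C_1$ large and then $\tau_0$ small. Put $\bar P=P_N\pi_{\tau^{-2}}$ and $\bar H=\bar PH$. Then $\dim\bar H\le C\tau^{-6}$ and
\begin{equation}\label{e:bar}
  \|\nu A\bar Pu\|\le\tau^{-5}\|u\|,\qquad
  \|\bar PB(u,v)\|\le\tau^{-5}\|u\|\,\|v\|.
\end{equation}
The words of Lemma~\ref{l:words}, and all the fields met in forming them, have frequencies at most $Cn$ and so lie in $\bar H$. We write $\bar u$ and $\bar J_{r,t}$ for solutions of the Galerkin equation on $\bar H$ and their derivatives. Set $L=\lceil\tau^{-10}\rceil$ and $\theta=\tau^{10}/L$, so that $\tau^{20}/2\le\theta\le\tau^{20}$.

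\begin{lemma}\label{l:short}
There is $C_2\geq1$, independent of $C_1$, with the following property. Let $y,\psi\in\bar H$ with $\|y\|\le1/\tau$, $\|\psi\|\le3$ and $\|\pi_n\psi\|\ge\tau/3$. If $\bar u(0)=y$, then
\[
  \Prob\Bigl[\sum_{e\in\cE}\int_0^\theta(\psi,\bar J_{0,r}^{-1}e)^2\,dr\ge\tau^{C_2n}\Bigr]\ge\frac1{10}.
\]
\end{lemma}
\begin{proof}
Let $B_{a_1}\cdots B_{a_m}e$, $m\le Cn$, be the word given by Lemma~\ref{l:words}, and put $O(r)=(\psi,\bar J_{0,r}^{-1}e)$.

\emph{Step 1: rescaling.} For complex $z$ and a continuous complex path $w$ in $\bar H$, solve on $[0,1]$
\[
  v(s)=z^2y+w(s)-\int_0^s\bigl(z^2\nu Av+\bar PB(v)\bigr)\,ds',\qquad
  \dot\kappa=\kappa\,(z^2\nu A+\bar PB_v),\quad\kappa(0)=1,
\]
and set $G(z,w)=(\psi,\kappa(1)e)$. By \eqref{e:bar} and Picard's iteration in the ball of radius $3\tau^6$, the function $G$ is holomorphic and bounded by $6$ for $|z|<\tau^6$ and $\sup\|w\|<\tau^6$. For real $z>0$, the substitution $v(s)=z^2\bar u(z^2s)$ and Brownian scaling show that $O(z^2)$ has the law of $G(z,z^3\bar PW)$.

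\emph{Step 2: a large Taylor coefficient.} Let $\gamma_j$ be the tent function of height $1$ on $[\frac{j-1}m,\frac jm]$. For signs $\varepsilon_j=\pm1$, let $h$ be the path $\sum_j\varepsilon_j\gamma_ja_j$ divided by its Cameron--Martin norm. This norm is at most $Cm$ and does not depend on the signs. Since $B(h(s))=0$ for every $s$, the solution for $z=0$ and $w=\xi h$ is $v=\xi h$. Hence, for some $\gamma\ge c/m^2$,
\[
  G(0,\xi h)=\bigl(\psi,\exp(\xi\gamma\varepsilon_1\bar PB_{a_1})\cdots\exp(\xi\gamma\varepsilon_m\bar PB_{a_m})e\bigr).
\]
Let $g_m$ be the coefficient of $\xi^m$. The average of $\varepsilon_1\cdots\varepsilon_mg_m$ over all signs is $\gamma^m(\psi,B_{a_1}\cdots B_{a_m}e)$. So we can fix the signs in such a way that $|g_m|\ge(c/m^2)^m(2n)^{-Cn}\tau/3$.

\emph{Step 3: conclusion.} On $[0,1]$ write $W=W^\perp+\xi_0h$, with $\xi_0$ a standard normal variable independent of $W^\perp$. We have $[h]_1\le C$, and $[W^\perp]_1\le1/\tau$ with probability at least $0.99$. Fix such a $W^\perp$. Then
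\[
  f(\zeta,\xi)=G\bigl(\theta^{1/2}\zeta,\ \theta^{3/2}\zeta^3(\bar PW^\perp+\xi h)\bigr)
\]
is holomorphic and bounded by $6$ for $|\zeta|,|\xi|<1/\tau$. A term of $G$ of degree $i$ in $z$ and degree $j$ in $w$ contributes $\zeta^{i+3j}$ times a polynomial of degree at most $j$ in $\xi$. Only $(i,j)=(0,m)$ can therefore contribute to $\zeta^{3m}\xi^m$. Its coefficient is $\theta^{3m/2}g_m$, \emph{whatever $W^\perp$ is}. As $m\le Cn$ and $n\le1/\tau$, it has modulus at least $6\tau^M$ for an integer $M\le Cn$.

Apply Lemma~\ref{l:remez} to $f/6$, and let $\ell=\Leb\{r\le\theta:|O(r)|\ge\tau^{2M}\}$. The density of $\xi_0$ exceeds $0.24$ on $[0,1]$, so the substitution $r=\theta\zeta^2$ gives
\[
  \E[\ell]\ge0.99\cdot0.24\cdot(1-C\tau^{1/3})\,\theta\ge\theta/5 .
\]
Since $\ell\le\theta$, we have $\ell\ge\theta/10$ with probability at least $1/10$. On that event $\int_0^\theta O^2\ge\theta\tau^{4M}/10$.
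\end{proof}

\subsection{Proof of Theorem~\ref{t:cone}}

Let $r_i=\tau-\tau^{10}+i\theta$ for $0\le i\le L$, so that $r_L=\tau$. Let $\Omega_0=\{[W]_\tau\le2R\}$ and $\epsilon=\exp(-\tau^{-3/2}/2)$.

\emph{Step 1: truncation.} For $w$ in the complex domain of Lemma~\ref{l:local}, let $\bar u$ solve the equation on $\bar H$ over $[r_0,\tau]$, starting from $\bar Pu(r_0)$ and driven by the increments of $w$. Since $R\le\tau^{-3/8}$, that lemma gives $\|u\|\le1/(2\tau)$ and $\|(1-\bar P)u\|\le\epsilon$ on this interval. As long as $\|\bar u\|\le1/\tau$, the difference $d=\bar Pu-\bar u$ satisfies $\|\dot d\|\le3\tau^{-6}(\|d\|+\epsilon)$ by \eqref{e:bar}. The interval has length $\tau^{10}$, so throughout it $\|u-\bar u\|\le2\epsilon$ and $\|\bar u\|\le1/\tau$.

Now $u(\tau)-\bar u(\tau)$ is holomorphic in $w$. Cauchy's estimate in the direction $\mathbf 1_{[r,\tau]}e$ gives the first of the following bounds, and \eqref{e:bar} gives the second: on $\Omega_0$,
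\begin{equation}\label{e:compare}
  \|J_{r,\tau}e-\bar J_{r,\tau}e\|\le C\epsilon,\qquad
  \|\bar J_{r_0,r}^{\pm1}-1\|\le\tau^3,\qquad r\in(r_0,\tau],\ e\in\cE .
\end{equation}

\emph{Step 2: one direction.} Let $\Sigma=\{\psi\in\bar H:\|\psi\|\le2,\ \|\pi_n\psi\|\ge\tau/2\}$ and
\[
  I(\psi)=\sum_{e\in\cE}\int_{r_0}^\tau(\psi,\bar J_{r_0,r}^{-1}e)^2\,dr .
\]
Fix $\psi\in\Sigma$. On $[r_i,r_{i+1}]$ the integrand is $(\psi_i,\bar J_{r_i,r}^{-1}e)^2$, where $\psi_i=(\bar J_{r_0,r_i}^{-1})^*\psi$. Let $\Omega_i'$ be the event that $\bar u(r_i)$ and $\psi_i$ satisfy the hypotheses of Lemma~\ref{l:short}. It is determined at time $r_i$, and it contains $\Omega_0$ by Step~1. Conditioning successively at $r_{L-1},\dots,r_0$, we get
\[
  \Prob\bigl[\Omega_0,\ I(\psi)<\tau^{C_2n}\bigr]\le(9/10)^L .
\]

\emph{Step 3: all directions.} The set $\Sigma$ contains a $\tau^{C_2n}$-net with at most $(5\tau^{-C_2n})^{C\tau^{-6}}\le\exp(\tau^{-8})$ points, and $\exp(\tau^{-8})(9/10)^L\le\tau$. On $\Omega_0$ the function $\sqrt I$ is a seminorm bounded by $\|\cdot\|$. So on $\Omega_0$, outside an event of probability at most $\tau$,
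\[
  \sqrt{I(\psi)}\ge\tau^{C_2n/2}-\tau^{C_2n}\ge\tau^{C_2n}\qquad\text{for all }\psi\in\Sigma .
\]
If $\phi$ is as in the theorem, then $\psi=\bar J_{r_0,\tau}^*\bar P\phi$ belongs to $\Sigma$, and $(\phi,\bar J_{r,\tau}e)=(\psi,\bar J_{r_0,r}^{-1}e)$. Since $\cE\subset\cov^{1/2}H$, \eqref{e:compare} yields
\[
  \|\cA^*\phi\|_\cH\ge c\Bigl(\sum_{e\in\cE}\int_{r_0}^\tau(\phi,J_{r,\tau}e)^2\,dr\Bigr)^{1/2}
  \ge c\,(\tau^{C_2n}-C\epsilon).
\]
As $n\le1/\tau$, the error $\epsilon$ is negligible with respect to $\tau^{C_2n}$. The theorem follows with $C_1\ge C_2+1$.\qed

\section{Regularity of the law with degenerate noise: bounds in total variation}\label{s:tv}

\begin{theorem}\label{t:tv}
Let Assumption~\ref{a:noise} hold.
\begin{itemize}
  \item[(a)] For every Galerkin limit from any $x\in H$, the map $t\mapsto\mu_t$ is $C^\infty$ on $(0,\infty)$ in the total variation norm.
  \item[(b)] Let $t>0$, $\gamma<1$, and let $x,y$ range over a bounded subset of $X$. If $\mu^x_t$ and $\mu^y_t$ come from Galerkin limits taken along the same sequence of spaces $H_N$, then $\|\mu^x_t-\mu^y_t\|_\TV\le C\|x-y\|^\gamma$.
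\end{itemize}
\end{theorem}

\subsection{One step of the control}

Fix a Lipschitz function $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. We use Gaussian integration by parts in the following form. Let $\tau\le1\le R$, and let $g:C([0,\tau];Y)\to\cH$ be bounded, Lipschitz, and zero for $[w]_\tau\ge2R$. Let $\Psi$ be real, $C^1$, bounded and Lipschitz on $\{[w]_\tau<4R\}$. Then
\begin{equation}\label{e:ibp}
  \Bigl|\E\Bigl[D\Psi(W)\int_0^\cdot\cov^{1/2}g(W)\Bigr]\Bigr|
  \le C\bigl(\sup\|g\|_\cH+\Lip g\bigr)\sup|\Psi| .
\end{equation}
Indeed, after multiplying $\Psi$ by $\chi([w]_\tau/2R)$, the left side is $|\E[\Psi\,\delta(g)]|$. The Skorokhod integral satisfies $\E[\delta(g)^2]\le\E\|g\|_\cH^2+\E\|\mathcal Dg\|_{\mathrm{HS}}^2$ \cite[Section 1.3]{Nua06}. Averaging the squared derivative of $g$ over a Gaussian direction shows that $\|\mathcal Dg\|^2_{\mathrm{HS}}\le(\Lip g)^2\,\E\bigl[[W]_\tau^2\bigr]$.

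For $R\ge1$ define a sub-Markov kernel on $H_N$ by
\[
  Q_\tau\Phi(x)=\chi(\|x\|/R)\,\E_x\bigl[\chi([W]_\tau/R)\,\Phi(u^N(\tau))\bigr].
\]
Lipschitz constants on $H_N$ refer to $\|\cdot\|$.

\begin{lemma}\label{l:step}
There are $C_3$ and $\tau_1>0$ such that, if $\tau\le\min(\tau_1,c_0R^{-8/3})$ and $N\ge C_3\tau^{-1/2}$, then for all bounded Lipschitz $\Phi$,
\[
  \Lip(Q_\tau\Phi)\le\exp\bigl(C_3\tau^{-1/2}\log\tfrac1\tau\bigr)\sup|\Phi|+\tfrac12\Lip\Phi .
\]
\end{lemma}
\begin{proof}
We may assume that $\Phi$ is $C^1$. The factor $\chi(\|x\|/R)$ contributes at most $C\sup|\Phi|$. It remains to bound $\E[\chi_W\,D\Phi(u^N(\tau))J\xi]$, where $\|x\|\le2R$, $\|\xi\|=1$, $J=J_{0,\tau}$ and $\chi_W=\chi([W]_\tau/R)$. Let $n=\lceil C'\tau^{-1/2}\rceil$, with $C'$ chosen below, and $\beta=\tau^{2C_1n}$. As in \cite{HaiMat06}, write
\[
  J\xi=\cA g+\rho,\qquad
  g=\cA^*(\cA\cA^*+\beta)^{-1}J\xi,\qquad
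  \rho=\beta(\cA\cA^*+\beta)^{-1}J\xi .
\]
By Lemma~\ref{l:local}, $\cA$ and $J$ are bounded and Lipschitz in $w$ on $\{[w]_\tau\le4R\}$. So $\chi_Wg$ has supremum and Lipschitz constant at most $C\beta^{-2}$. By \eqref{e:ibp}, the term $\cA g$ contributes at most $C\beta^{-2}\sup|\Phi|$.

On $\{\chi_W\ne0\}$, Lemma~\ref{l:local} gives $\|\rho\|\le\|J\|\le C$ and $\|(1-\pi_n)J\|\le C\e^{-n\sqrt\tau}$. Suppose in addition that the conclusion of Theorem~\ref{t:cone} holds. For $\|\phi_0\|=1$, the vector $\phi=\beta(\cA\cA^*+\beta)^{-1}\phi_0$ has $\|\phi\|\le1$ and $\|\cA^*\phi\|_\cH^2\le\beta/4$. Hence $\|\pi_n\phi\|<\tau$, and
\[
  |(\phi_0,\rho)|=|(\phi,J\xi)|\le C\tau+C\e^{-n\sqrt\tau}.
\]
Including the exceptional event, $\E[\chi_W\|\rho\|]\le C\tau+C\e^{-C'}$. This is at most $\frac12$ if $C'$ is large and $\tau_1$ is small.
\end{proof}

\subsection{Iteration}

Fix an integer $m\ge1$, a time $t_1$, and a Lipschitz function $\varphi:H\to[-1,1]$ that depends on finitely many modes. Let $\cT_N$ be the set of functions $\sum_ic_i\cP_{s_i}\varphi$ on $H_N$ with $s_i\in[0,t_1]$ and $\sum_i|c_i|\le2^m$. Put $|\Phi|_R=\sup_{\|x\|\le R}|\Phi(x)|$. Below, $o(1)$ tends to zero as $N\to\infty$ for fixed $R,m,t_1,\varphi$, uniformly in everything else. No other term depends on $\varphi$.

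\begin{lemma}\label{l:iteration}
For all large $R$, and then all large $N$, there is $T=T(R,N)\le c_0R^{-8/3}$ such that, for $\Phi\in\cT_N$ and $\|x\|,\|y\|\le R/C_0$,
\[
  |\cP_T\Phi(x)-\cP_T\Phi(y)|\le\e^{R^{16/5}}|\Phi|_{2C_0R}\,\|x-y\|+2^m\e^{-R^4}+o(1).
\]
\end{lemma}
\begin{proof}
\emph{Step 1: composing the kernels.} Let $\tau^{(j)}=j^{-7/4}$. Let $j_0$ be the least integer with $\sum_{j\ge j_0}\tau^{(j)}\le c_0R^{-8/3}$, so that $j_0$ is of order $R^{32/9}$. Let $j_1=\lfloor(N/C_3)^{8/7}\rfloor$, $T=\sum_{j_0}^{j_1}\tau^{(j)}$ and $Q=Q_{\tau^{(j_0)}}\cdots Q_{\tau^{(j_1)}}$. Lemma~\ref{l:step} applies to each factor, so
\[
  \Lip(Q\Psi)\le\sup|\Psi|\sum_{j\ge j_0}2^{j_0-j}\e^{Cj^{7/8}\log j}+2^{j_0-j_1-1}\Lip\Psi .
\]
For large $R$ the ratio of consecutive terms of the series is at most $3/4$. The series is therefore at most $\exp(CR^{28/9}\log R)\le\exp(R^{16/5})$.

By Lemma~\ref{l:local}, the kernel $Q$ is carried by the ball $\mathsf B=\{\|\cdot\|\le2C_0R\}$. By the same lemma, if $\|x\|\le R/C_0$ and $[W]_T\le R/C_0$, then all the cut-offs in $Q$ equal $1$. So \eqref{e:tail} gives $|Q\Phi(x)-\cP_T\Phi(x)|\le2^mC\exp(-cR^{14/3})$, and likewise at $y$.

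\emph{Step 2: the remainder.} If $u,u'$ solve \eqref{e:galerkin} with the same noise and $d=u-u'$, then
\[
  \tfrac{d}{dt}|d|^2+2\nu\|d\|_1^2\le C\|u\|_1\|d\|_{L^3}\|d\|_{L^6}\le CN^{1/2}\|u\|_1|d|\,\|d\|_1 .
\]
Hence $|d(t)|\le|d(0)|\exp(CN\int_0^t\|u\|_1^2)$. For initial conditions in $\mathsf B$, \eqref{e:energy} shows that $\int_0^{t_1}\|u\|_1^2\le N^{1/14}$ with probability $1-o(1)$. Therefore
\[
  |\Phi(x')-\Phi(y')|\le\Lambda\|x'-y'\|+o(1)\quad\text{on }\mathsf B,
  \qquad\Lambda=2^m(\Lip\varphi)\exp(CN^{15/14}).
\]
Let $\Psi(x')$ be the minimum of $|\Phi|_{2C_0R}$ and $\inf_{y'\in\mathsf B}(\Phi(y')+\Lambda\|x'-y'\|)$. Then $\sup|\Psi|\le|\Phi|_{2C_0R}$, $\Lip\Psi\le\Lambda$, and $\Psi-\Phi=o(1)$ on $\mathsf B$. Since $8/7>15/14$, we have $2^{-j_1}\Lambda=o(1)$. Step~1, applied to $\Psi$, proves the lemma.
\end{proof}

\subsection{Regular times}

The next lemma adapts an estimate of \cite{FGT81}. Put $t_R=R^{-5/4}$.

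\begin{lemma}\label{l:times}
For large $R$ and all $x\in H_N$, outside an event of probability at most $C\exp(-cR^{13/4})$,
\[
  \Leb\{s\le t_R:\|u^N(s)\|>R\}\le C(1+|x|^2)R^{-1/12}\,t_R .
\]
\end{lemma}
\begin{proof}
We work on the event $[W]_{t_R}\le r=c'R$, with $c'$ small. Its complement has the stated probability by \eqref{e:tail}. Let $z$ solve \eqref{e:galerkin} with $z(0)=0$, and let $\zeta=z-P_NW$. The standard bounds $|\scal{A^3v,B(u,v)}|\le C\|u\|_3\|v\|_3^2$ and $\|B(u,v)\|_3\le C\|u\|_3\|v\|_4$ give $\frac d{dt}\|\zeta\|_3\le C(r+\|\zeta\|_3)^2$. Since $rt_R$ is small, $\|z\|_3\le Cr\le R/2$ on $[0,t_R]$.

For $v=u^N-z$ and $y=\|v\|_1^2$, the usual energy and enstrophy estimates read
\[
  \tfrac d{dt}|v|^2+2\nu y\le CR|v|^2,\qquad
  \dot y+\nu\|v\|_2^2\le Cy^3+CRy .
\]
As $Rt_R\le1$, the first gives $\int_0^{t_R}y\le C|x|^2$. Dividing the second by $(1+y)^2$ gives $\int_0^{t_R}\|v\|_2^2(1+y)^{-2}\le C(1+|x|^2)$. By interpolation and Young's inequality,
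\[
  \|v\|^{4/3}\le\|v\|_1\|v\|_2^{1/3}\le\|v\|_2^2(1+y)^{-2}+(1+y).
\]
So $\int_0^{t_R}\|v\|^{4/3}\le C(1+|x|^2)$. Since $\|u^N\|>R$ implies $\|v\|>R/2$, Chebyshev's inequality concludes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{t:tv}}

The functions $\varphi$ considered above suffice to compute total variation norms on $H$. For (b), apply Lemma~\ref{l:iteration} with $m=1$ to $\Phi=\cP_{t-T}\varphi$ and let $N\to\infty$. For all large $R$ this gives
\[
  \|\mu_t^x-\mu_t^y\|_\TV\le\e^{R^{16/5}}\|x-y\|+2\e^{-R^4}.
\]
When $\|x-y\|$ is small we take $R^4=\log(1/\|x-y\|)$; otherwise the claim is trivial. We turn to (a).

\emph{Step 1: one time difference.} Let $\sigma=c_0R^{-8/3}/2$, $\delta\le\sigma$, $\mathsf D=\cP_\delta-1$ and $\Gamma(R)=\sigma+T(R,N)$. Let $\|u^N(0)\|\le R/C_0^2$. On the event $[W]_{2\sigma}\le R/C_0^2$, Lemma~\ref{l:local} gives $\|\e^{\sqrt{sA}}u^N(s)\|\le R/C_0$ for $s\le2\sigma$. So the drift in \eqref{e:galerkin} has norm at most $R^C$ on $[\sigma,2\sigma]$, and
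\[
  \|u^N(\sigma+\delta)-u^N(\sigma)\|\le R^C\delta+\|W(\sigma+\delta)-W(\sigma)\| .
\]
Now $\mathsf D\cP_{\Gamma(R)}\Phi(u^N(0))=\E[\cP_T\Phi(u^N(\sigma+\delta))-\cP_T\Phi(u^N(\sigma))]$. By Lemma~\ref{l:iteration} and \eqref{e:tail}, for $\Phi\in\cT_N$,
\begin{equation}\label{e:onediff}
  |\mathsf D\cP_{\Gamma(R)}\Phi|_{R/C_0^2}
  \le\e^{2R^{16/5}}\sqrt\delta\,|\Phi|_{2C_0R}+2^{m+1}\e^{-R^4}+o(1).
\end{equation}

\emph{Step 2: higher differences.} Fix $0<t_0<t_1/2$. Let $\delta$ be small, $R=(C'\log\frac1\delta)^{4/13}$ with $C'=C'(m)$ large, and $R_i=(2C_0^3)^iR$. Since $16/5<13/4$, for $i<m$ we have $\exp(2R_i^{16/5})\sqrt\delta\le\delta^{1/3}$ and $\delta\le c_0R_i^{-8/3}/2$. For $t'\in[t_0/2,t_1/2]$,
\[
  \mathsf D^m\cP_{t'}\varphi
  =\bigl(\mathsf D\cP_{\Gamma(R_0)}\bigr)\cdots\bigl(\mathsf D\cP_{\Gamma(R_{m-1})}\bigr)\cP_{t'-\sum_i\Gamma(R_i)}\varphi ,
\]
and all the intermediate functions lie in $\cT_N$. Since $2C_0R_i=R_{i+1}/C_0^2$, we may apply \eqref{e:onediff} $m$ times and obtain
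\begin{equation}\label{e:mdiff}
  |\mathsf D^m\cP_{t'}\varphi|_{R/C_0^2}\le C_m\delta^{m/3}+o(1).
\end{equation}

\emph{Step 3: initial conditions in $H$.} Let $u^N(0)=P_Nx$, and let $S$ be the first time at which $\|u^N\|\le R/C_0^2$. If $\delta$ is small in terms of $|x|$ and $t_0$, Lemma~\ref{l:times} shows that $\Prob[S>t_0/2]\le C\exp(-cR^{13/4})\le C\delta^m$. Use the strong Markov property at $S$ and \eqref{e:mdiff}, and let $N\to\infty$. We find, for $t\in[t_0,t_1/2]$,
\[
  \Bigl\|\sum_{j=0}^m(-1)^{m-j}\binom mj\mu_{t+j\delta}\Bigr\|_\TV\le C(m,t_0,|x|)\,\delta^{m/3}.
\]
A continuous function on an interval whose $m$-th differences are $O(\delta^{m/3})$ has bounded derivatives of all orders below $m/3$, with bounds depending only on the implied constant, its supremum and the interval \cite[Chapter 2]{DevLor93}. We apply this to $t\mapsto\int\varphi\,d\mu_t$, uniformly in $\varphi$. As $m$ is arbitrary, (a) follows.\qed

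\section{Existence of densities with degenerate noise: bounds in Besov spaces}\label{s:besov}

We call a finite dimensional space $F$ \emph{directly forced} if it is spanned by eigenvectors of $A$ and $\pi_F\cov\pi_F$ is invertible on $F$. This is the case considered in \cite{DebRom14,Rom16a}.

\begin{theorem}\label{t:main}
Let Assumption~\ref{a:noise} hold, let $u$ be a Galerkin limit from $x\in H$, and let $F$ be any finite dimensional subspace of $H$. For every $t>0$ the random variable $\pi_Fu(t)$ has a density $f_{F,t}$ with respect to the Lebesgue measure on $F$, and $t\mapsto f_{F,t}$ is $C^\infty$ from $(0,\infty)$ to $L^1(F)$. Moreover, for every $t>0$:
\begin{itemize}
  \item[(a)] $f_{F,t}\in B^{c/n}_{1,\infty}(F)$, where $n$ is any integer such that $\pi_n$ is injective on $F$, and $c>0$ depends only on $\nu$ and $\cov$;
  \item[(b)] if $F$ is directly forced, then $f_{F,t}\in B^s_{1,\infty}(F)$ for every $s<13/5$.
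\end{itemize}
\end{theorem}

By the Sobolev embeddings, $f_{F,t}$ belongs to $L^p$ for some $p>1$, and in case (b) to $W^{2,p}$ for some $p>1$.

\begin{remark}\label{r:necessary}
Suppose that $\cov$ acts as a scalar $\sigma_k^2$ on each $E_k$, and that $\{k:\sigma_k\ne0\}$ generates a proper subgroup of $\Z^3$. With $x=0$ and $H_N=\pi_NH$, the solutions of \eqref{e:galerkin} have Fourier support in this subgroup. So $\pi_{E_k}u(t)=0$ for $k$ outside it. For analytic noises of this form, the second part of Assumption~\ref{a:noise} is therefore necessary and sufficient for the conclusion of the theorem.
\end{remark}

\subsection{Besov regularity of all projections}

\begin{proof}[Proof of Theorem~\ref{t:main}, except for \textup{(b)}]
Let $\varphi:F\to[-1,1]$ be $C^1$ with bounded derivative, let $h\in F$, and put $\Delta_h\varphi=\varphi(\cdot+h)-\varphi$. Let $R$ be large in terms of $F$, let $\tau=c_0R^{-8/3}$ and $\beta=\tau^{2C_1n}$, and let $N\ge C_1n$.

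\emph{Step 1: starting from a smooth state.} Let $\|u^N(0)\|\le R$. For $\ell\in F$ and $v\in H_N$ we have $\scal{\ell,v}=(\phi_\ell,v)$, where $\phi_\ell=P_NA^{-5/4}\ell$. Here $\|\phi_\ell\|\le|\ell|$ and $\|\pi_n\phi_\ell\|\ge c_F|\ell|\ge\tau|\ell|$. So, whenever the conclusion of Theorem~\ref{t:cone} holds, the least eigenvalue $\lambda_*$ of $\mathcal M=(\pi_F\cA)(\pi_F\cA)^*$ is at least $\beta$. Put
\[
  \Theta=\chi([W]_\tau/R)\bigl(1-\chi(2\lambda_*/\beta)\bigr),\qquad
  g=\Theta\,(\pi_F\cA)^*\mathcal M^{-1}h .
\]
Then $\E[1-\Theta]\le2\tau$ and $\pi_F\cA g=\Theta h$. By Lemma~\ref{l:local}, the supremum and the Lipschitz constant of $g$ are at most $C\beta^{-2}|h|$. So \eqref{e:ibp} gives $|\E[\Theta\,\nabla\varphi(\pi_Fu^N(\tau))\cdot h]|\le C\beta^{-2}|h|$. Applying this to the translates of $\varphi$, we get
\[
  |\E[\Delta_h\varphi(\pi_Fu^N(\tau))]|\le CR^{C_4n}|h|+4\tau ,
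\]
with $C_4$ independent of $F$.

\emph{Step 2: averaging in time.} Now let $u^N(0)=P_Nx$. By the Markov property, for $s\ge\tau$,
\[
  |\E[\Delta_h\varphi(\pi_Fu^N(s))]|\le CR^{C_4n}|h|+4\tau+2\,\Prob\bigl[\|u^N(s-\tau)\|>R\bigr].
\]
We average over $s\in[t+\tau,t+\tau+t_R]$, use Lemma~\ref{l:times} from time $t$ together with \eqref{e:energy}, and let $N\to\infty$:
\begin{equation}\label{e:average}
  \frac1{t_R}\int_{t+\tau}^{t+\tau+t_R}|\E[\Delta_h\varphi(\pi_Fu(s))]|\,ds
  \le C\bigl(R^{C_4n}|h|+R^{-1/12}\bigr).
\end{equation}

\emph{Step 3: the fixed time.} By Theorem~\ref{t:tv}, $\|\mu_s-\mu_t\|_\TV\le Ct_R$ on this interval. Hence $|\E[\Delta_h\varphi(\pi_Fu(t))]|$ also obeys the bound \eqref{e:average}. For small $h$, the choice $R=|h|^{-1/(C_4n+1)}$ gives
\[
  |\E[\Delta_h\varphi(\pi_Fu(t))]|\le C|h|^{1/(12C_4n+12)},
\]
uniformly in $\varphi$. This proves the existence of the density and (a). Smoothness in time follows from Theorem~\ref{t:tv}.
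\end{proof}

\subsection{Additional regularity for forced modes and stationary solutions}

The next lemma does not use Assumption~\ref{a:noise}.

\begin{lemma}\label{l:forced}
Let $\cov$ be trace class and $F$ directly forced. Let $u$ be a Galerkin limit, either from $x\in H$ or stationary, and let $m_s$ be the law of $\pi_Fu(s)$. For every $t_1>0$ there is $C$ such that, for all $\eta\in C_c^2(0,t_1)$ and all $\lambda$,
\[
  \Bigl\|\omega_\lambda*\int\eta(s)\,m_s\,ds\Bigr\|_{L^1}\le C\|\eta\|_{C^2}\,\lambda^{-13/5}.
\]
\end{lemma}
\begin{proof}
We may assume that $\|\eta\|_{C^2}\le1$ and that $\lambda$ is large. By Fatou's lemma it suffices to prove the bound for $u^N$, with $F\subset H_N$. Let $\cL$ be the generator of \eqref{e:galerkin}. The drift of $\pi_Fu^N$ is $b(u^N)$, where $b(u)=-\nu A\pi_Fu-\pi_FB(u)$.

\emph{Step 1: a hierarchy of Fokker--Planck equations.} For a scalar or tensor valued polynomial $q$ on $H_N$, set
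\[
  m_{\eta,q}(E)=\int\eta(s)\,\E\bigl[q(u^N(s))\mathbf 1_E(\pi_Fu^N(s))\bigr]\,ds,\qquad
  \sN_\eta(q)=\|\omega_\lambda*m_{\eta,q}\|_{L^1}.
\]
Put $\mathcal Gq=\pi_F\cov Dq$, where $Dq\in H_N$ is the gradient for $\scal{\cdot,\cdot}$. It\^o's formula for $\eta(s)q(u^N)\varphi(\pi_Fu^N)$ shows that, as distributions on $F$,
\[
  \tfrac12\Tr(\pi_F\cov\pi_FD^2)\,m_{\eta,q}
  =-m_{\eta',q}-m_{\eta,\cL q}+\Div m_{\eta,\,q\otimes b+\mathcal Gq}.
\]
The operator on the left is elliptic with constant coefficients, so Bernstein's inequalities give
\begin{equation}\label{e:hierarchy}
  \sN_\eta(q)\le C\lambda^{-2}\bigl(\sN_{\eta'}(q)+\sN_\eta(\cL q)\bigr)
  +C\lambda^{-1}\bigl(\sN_\eta(q\otimes b)+\sN_\eta(\mathcal Gq)\bigr).
\end{equation}
Let $\Xi(u)=(1+|u|)^6(1+\|u\|_1^2)$. By \eqref{e:energy} we also have the trivial bound $\sN_\eta(q)\le C\sup|\eta|\,\sup(|q|/\Xi)$.

\emph{Step 2: truncating the drift.} Let $K=\lambda^{4/5}$ and $b_K=b\circ\pi_K$. For $f\in F$,
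\[
  \scal{b(u),f}=-\nu\scal{u,Af}+\int u\cdot(\nabla f)\,u\,d\bx ,
\]
and $\nabla f$ is a trigonometric polynomial of fixed degree. So $b-b_K$ involves only products of two Fourier coefficients of $u$ with frequencies above $K/2$. Hence
\begin{equation}\label{e:cut}
  |b-b_K|\le CK^{-2}\|u\|_1^2 .
\end{equation}
The gradient of each component of $b_K$ lies in $\pi_KH$ and satisfies $|Db_K|\le C(1+|u|)$ and $\|Db_K\|_1\le C(1+\|u\|_1)$. Its Hessian is bounded on $H$. The components of $\mathcal Gb_K$ are affine, with bounded coefficients and gradients in $\pi_KH$. Finally, for $v\in\pi_KH$,
\[
  |\scal{B(u),v}|\le\|u\|_{L^6}\|u\|_1\|v\|_{L^3}\le CK^{1/2}\|u\|_1^2|v| .
\]
These facts give
\begin{equation}\label{e:gen}
  |\cL b_K|+|\cL(b_K\otimes b_K)|\le CK^{1/2}\Xi,\qquad
  |\cL\mathcal Gb_K|\le CK\,\Xi .
\end{equation}

\emph{Step 3: conclusion.} Apply \eqref{e:hierarchy} to $b_K\otimes b_K$ and to $\mathcal Gb_K$, using \eqref{e:gen} and the trivial bound on the right side. Together with \eqref{e:cut} this gives
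\[
  \sN_\eta(b_K\otimes b)+\sN_\eta(\mathcal Gb_K)\le C(K^{-2}+\lambda^{-2}K+\lambda^{-1})\le C\lambda^{-1}.
\]
Next, \eqref{e:hierarchy} for $b_K$ and \eqref{e:cut} give
\[
  \sN_\eta(b)\le C(K^{-2}+\lambda^{-2}K^{1/2}+\lambda^{-2})\le C\lambda^{-8/5}.
\]
For $q=1$ and the weight $\eta'$, \eqref{e:hierarchy} gives $\sN_{\eta'}(1)\le C\lambda^{-1}$. For $q=1$ and the weight $\eta$, it then gives $\sN_\eta(1)\le C\lambda^{-3}+C\lambda^{-13/5}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}\textup{(b)}]
Fix $k\ge1$. Choose $\eta\in C_c^\infty(-1,1)$ with $\int\eta=1$ and $\int r^j\eta(r)\,dr=0$ for $1\le j<k$. For $\epsilon<t/2$ put $\eta_\epsilon(s)=\epsilon^{-1}\eta((s-t)/\epsilon)$. Since $s\mapsto f_{F,s}$ is smooth in $L^1$, Taylor's formula gives $\|f_{F,t}-\int\eta_\epsilon(s)f_{F,s}\,ds\|_{L^1}\le C\epsilon^k$. By Lemma~\ref{l:forced},
\[
  \|\omega_\lambda*f_{F,t}\|_{L^1}\le C\epsilon^{-3}\lambda^{-13/5}+C\epsilon^k .
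\]
For large $\lambda$, the choice $\epsilon=\lambda^{-3/k}$ gives the exponent $13/5-9/k$, and $k$ is arbitrary.
\end{proof}

For stationary solutions no time regularity is needed. We reach the endpoint, and the noise need not be analytic.

\begin{theorem}\label{t:stationary}
Let $u$ be a stationary Galerkin limit. If $\cov$ is any trace class covariance and $F$ is directly forced, then $\pi_Fu(t)$ has a density in $B^{13/5}_{1,\infty}(F)$. Under Assumption~\ref{a:noise}, every finite dimensional projection of $u(t)$ has a density with the regularity of Theorem~\ref{t:main}\textup{(a)}.
\end{theorem}
\begin{proof}
The law of $\pi_Fu(s)$ does not depend on $s$. The first claim is therefore Lemma~\ref{l:forced} with $\int\eta=1$. The second follows from \eqref{e:average}, whose proof uses the initial law only through \eqref{e:energy}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AKSS07} A.~Agrachev, S.~Kuksin, A.~Sarychev, and A.~Shirikyan, \emph{On finite-dimensional projections of distributions for solutions of randomly forced 2D Navier--Stokes equations}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{43} (2007), 399--415.
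\bibitem{BruGan73} Yu.~A. Brudnyi and M.~I. Ganzburg, \emph{On an extremal problem for polynomials in $n$ variables}, Math. USSR-Izv. \textbf{7} (1973), 345--356.
\bibitem{DapDeb03} G.~Da~Prato and A.~Debussche, \emph{Ergodicity for the 3D stochastic Navier--Stokes equations}, J. Math. Pures Appl. \textbf{82} (2003), 877--947.
\bibitem{DebRom14} A.~Debussche and M.~Romito, \emph{Existence of densities for the 3D Navier--Stokes equations driven by Gaussian noise}, Probab. Theory Related Fields \textbf{158} (2014), 575--596.
\bibitem{DevLor93} R.~A. DeVore and G.~G. Lorentz, \emph{Constructive approximation}, Springer, 1993.
\bibitem{Fla08} F.~Flandoli, \emph{An introduction to 3D stochastic fluid dynamics}, Lecture Notes in Math., vol. 1942, Springer, 2008, pp.~51--150.
\bibitem{FlaRom08} F.~Flandoli and M.~Romito, \emph{Markov selections for the 3D stochastic Navier--Stokes equations}, Probab. Theory Related Fields \textbf{140} (2008), 407--458.
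\bibitem{FGT81} C.~Foias, C.~Guillop\'e, and R.~Temam, \emph{New a priori estimates for Navier--Stokes equations in dimension 3}, Comm. Partial Differential Equations \textbf{6} (1981), 329--359.
\bibitem{FoiTem89} C.~Foias and R.~Temam, \emph{Gevrey class regularity for the solutions of the Navier--Stokes equations}, J. Funct. Anal. \textbf{87} (1989), 359--369.
\bibitem{FouPri10} N.~Fournier and J.~Printems, \emph{Absolute continuity for some one-dimensional processes}, Bernoulli \textbf{16} (2010), 343--360.
\bibitem{GHM18} N.~Glatt-Holtz, D.~Herzog, and J.~C. Mattingly, \emph{Scaling and saturation in infinite-dimensional control problems with applications to stochastic partial differential equations}, Ann. PDE \textbf{4} (2018), no.~16.
\bibitem{HaiMat06} M.~Hairer and J.~C. Mattingly, \emph{Ergodicity of the 2D Navier--Stokes equations with degenerate stochastic forcing}, Ann. of Math. \textbf{164} (2006), 993--1032.
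\bibitem{HaiMat11} M.~Hairer and J.~C. Mattingly, \emph{A theory of hypoellipticity and unique ergodicity for semilinear stochastic PDEs}, Electron. J. Probab. \textbf{16} (2011), 658--738.
\bibitem{LebRob95} G.~Lebeau and L.~Robbiano, \emph{Contr\^ole exact de l'\'equation de la chaleur}, Comm. Partial Differential Equations \textbf{20} (1995), 335--356.
\bibitem{MatPar06} J.~C. Mattingly and \'E.~Pardoux, \emph{Malliavin calculus for the stochastic 2D Navier--Stokes equation}, Comm. Pure Appl. Math. \textbf{59} (2006), 1742--1790.
\bibitem{Nua06} D.~Nualart, \emph{The Malliavin calculus and related topics}, 2nd ed., Springer, 2006.
\bibitem{Rom04} M.~Romito, \emph{Ergodicity of the finite dimensional approximation of the 3D Navier--Stokes equations forced by a degenerate noise}, J. Stat. Phys. \textbf{114} (2004), 155--177.
\bibitem{Rom14} M.~Romito, \emph{Unconditional existence of densities for the Navier--Stokes equations with noise}, RIMS K\^oky\^uroku \textbf{1905} (2014).
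\bibitem{Rom16a} M.~Romito, \emph{H\"older regularity of the densities for the Navier--Stokes equations with noise}, Stoch. Partial Differ. Equ. Anal. Comput. \textbf{4} (2016); arXiv:1507.02742.
\bibitem{Rom16b} M.~Romito, \emph{Time regularity of the densities for the Navier--Stokes equations with noise}, J. Evol. Equ. \textbf{16} (2016); arXiv:1409.1700.
\bibitem{RomXu11} M.~Romito and L.~Xu, \emph{Ergodicity of the 3D stochastic Navier--Stokes equations driven by mildly degenerate noise}, Stochastic Process. Appl. \textbf{121} (2011), 673--700.
\bibitem{Shi07} A.~Shirikyan, \emph{Qualitative properties of stationary measures for three-dimensional Navier--Stokes equations}, J. Funct. Anal. \textbf{249} (2007), 284--306.
\bibitem{Tri83} H.~Triebel, \emph{Theory of function spaces}, Birkh\"auser, 1983.
\end{thebibliography}
\end{document}
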